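\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
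\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Multiplicities of the oscillator representation]
{Multiplicities of the oscillator representation\\ for complex reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E46, 43A85, 53D20}
\keywords{Oscillator representation, multiplicity-free actions, moment map,
Weyl algebra, difference operators}

\begin{document}
\raggedbottom
\begin{abstract}
Let $G$ be a connected complex reductive group acting linearly on a complex
symplectic space. We prove that the essential supremum of the multiplicities
in the restriction of the oscillator representation to $G$ equals the degree
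of the moment map on generic orbits. In particular, the restriction is
multiplicity free exactly when the moment map separates generic orbits.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
Let $V$ be a complex vector space of dimension $2n$ with a symplectic form
$(\ ,\ )$, and let $\omega$ be the oscillator representation of $\Sp(V)$ on
$L^2(\C^n)$. Let $G$ be a connected complex reductive group with an algebraic
homomorphism $G\to\Sp(V)$. Decompose
\begin{equation}\label{eq:integral}
 \omega|_G\simeq\int^\oplus_{\widehat G}\pi\otimes M_\pi\,d\sigma(\pi),
\end{equation}
with nonzero multiplicity spaces $M_\pi$. The moment map
$\mu:V\to\fg^*$ is given by $\mu(v)(X)=\frac12(Xv,v)$. Put
\[
 d=d(G,V)=\bigl[\,\C(V)^G:\mu^*\C\bigl(\overline{\mu(V)}\bigr)^G\,\bigr]
 \in\{1,2,\ldots,\infty\}.
\]
By Rosenlicht's theorem, $d$ is the number of generic $G$-orbits in $V$ lying
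over a generic coadjoint orbit in $\mu(V)$.

\begin{theorem}\label{thm:main}
For every $G$ and $V$ as above,
\[
 \operatorname*{ess\,sup}_{\pi}\ \dim M_\pi=d(G,V).
\]
In particular, $\omega|_G$ is multiplicity free if and only if $\mu$ is
injective on the set of orbits in some dense open $G$-stable subset of $V$.
If $d<\infty$, then $\dim M_\pi=d$ for almost every spherical $\pi$.
\end{theorem}

It is a classical problem to determine the subgroups on which an oscillator
representation is multiplicity free. For compact groups it is equivalent to
finding the Gelfand pairs attached to Heisenberg groups (see \cite{BJR}).
These were classified by Kac \cite{Kac}, Benson--Ratcliff \cite{BR} and
Leahy \cite{Leahy}. Benson--Jenkins--Lipsman--Ratcliff characterized them by
the injectivity of the moment map on orbits, and showed that finite fibers
already suffice (see \cite{BJLR}).

For noncompact groups the problem arises in the theory of generalized Gelfand
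pairs (see \cite{MT,vD}). Howe proved multiplicity one for reductive dual
pairs (see \cite[\S6]{Howe}), and Aparicio \cite{Ap} studied products of
$\SL_2$ with an orthogonal group. On the geometric side, $d$ is finite exactly
when the generic orbits are coisotropic. Knop classified these modules and
determined their invariants (see \cite{Knop2,Knop3}). The relation between
coisotropy, polynomial identities and bounded multiplicities was developed by
Kitagawa \cite{Kit}. As far as we know, the literature contains no general
criterion for multiplicity one beyond the compact case.

Theorem~\ref{thm:main} solves the problem for all connected complex reductive
groups. It does not require an invariant Lagrangian subspace. For example, the
invariants of
\[
 (\SL_2,S^3\C^2),\quad(\Sp_6,\Lambda^3_0\C^6),\quad(\SL_6,\Lambda^3\C^6),\quad
 (\operatorname{Spin}_{12},\C^{32}),\quad(E_7,\C^{56})
\]
are generated by the pullback of the Killing form under $\mu$, so these five
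restrictions are multiplicity free. When $V=E\oplus E^*$, the theorem takes
the following form, where $W$ denotes the Weyl group of $G$.

\begin{corollary}\label{cor:linear}
Let $E$ be a finite-dimensional $G$-module. Then $L^2(E)$ has bounded
multiplicities if and only if $\C[E]$ is multiplicity free. In that case, let
$d_1,\ldots,d_r$ be the degrees of the irreducible highest weight polynomials
on $E$, and let $\fa_E$ be the span of their weights. The essential supremum
of the multiplicities in $L^2(E)$ is
\[
 \frac{|N_W(\fa_E)/Z_W(\fa_E)|}{d_1\cdots d_r}.
\]
\end{corollary}

For $\Sp_{2k}\times\GL_3$ acting on $\C^{2k}\otimes\C^3$ with $k\geq3$, the
degrees are $1,2,2,3,3,4$ (see \cite{HU}) and the numerator is $48\cdot6$.
Thus this member of Kac's list has multiplicity two. Unlike in the compact
case, coisotropy is not sufficient for multiplicity one.

We deduce Theorem~\ref{thm:main} from a property of the measure $\sigma$.
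Let $\cA$ be the Weyl algebra of $V$, and let $\iota:U(\fg)\to\cA$ be the
quantized moment map. Write $\lambda_\pi$ for the holomorphic infinitesimal
character of $\pi$.

\begin{theorem}\label{thm:generic}
Suppose that $d<\infty$. If $q$ lies in the center of $U(\fg)$ and
$\iota(q)\neq0$, then $q(\lambda_\pi)\neq0$ for $\sigma$-almost every $\pi$.
\end{theorem}

Theorem~\ref{thm:generic} allows us to discard torsion over the center of
$U(\fg)$. The multiplicities can then be bounded by a computation with
covariants at one generic point of $V$.

The proof of Theorem~\ref{thm:generic} has two parts. First, we identify
$\cA^G$ with the invariants of a finite group on a vector space $\fa$. An
inequality for the weights of $V$ confines the spectral measure of the Gaussian
to the imaginary points of $\fa$. Second, the inner product of $\omega$ is
expressed by a twisted trace on $\cA$, and two-sided multiplication in $\cA$
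gives difference operators on $\fa$. The trace identity makes the measure of
the Gaussian equivalent to Lebesgue measure, and positivity carries absolute
continuity over to all $K$-types. The description of unitary representations
by positive twisted traces, and the resulting difference equations for their
weights, appear in \cite{EKRS} and \cite{Gai}.

Section~\ref{sec:prelim} fixes the model of $\omega$ and collects three
analytic lemmas. Section~\ref{sec:algebra} describes $\cA^G$ and the difference
operators, and Section~\ref{sec:weights} proves the inequality for weights.
The spherical spectrum is determined in Section~\ref{sec:spherical}, and
Theorem~\ref{thm:generic} is proved in Section~\ref{sec:full}.
Section~\ref{sec:mult} contains the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:linear}.

\section{Notation and preliminaries}\label{sec:prelim}
Fix a maximal compact subgroup $K\subset G$, the complexification $T$ of a
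maximal torus of $K$, and a Borel subgroup $B\supset T$. Let $\ft_0\subset\ft$
be the real span of the cocharacters, and let $\rho$ be half the sum of the
positive roots. Choose an invariant symmetric bilinear form $\ip{\ }{\ }$ on
$\fg$ which is positive definite on $\ft_0$. We use it to identify $\fg$ with
$\fg^*$ and $\ft$ with $\ft^*$. Real parts, conjugates and norms in $\ft$ refer
to $\ft_0$. The center $Z(\fg)$ of $U(\fg)$ is identified with $\C[\ft^*]^W$ by
the Harish-Chandra isomorphism. The letters $C$ and $N$ denote constants which
may change from line to line.

We have
\begin{equation}\label{eq:fractions}
 \C(V)^G=\Frac\C[V]^G.
\end{equation}
Indeed, a rational invariant is a quotient of two semi-invariants of the same
weight. Since $V$ is self-dual, there is also a nonzero semi-invariant of the
opposite weight, by which we may multiply both.

\subsection{The Weyl algebra and the Gaussian}
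For a symplectic space $S$, let $\cA_\hbar(S)$ be the $\C[\hbar]$-algebra
generated by $S$ with relations $[s,s']=\hbar(s,s')$. It is graded by
$\deg s=1$ and $\deg\hbar=2$. We identify $S$ with $S^*$, so that the fiber at
$\hbar=0$ is $\C[S]$. For $X\in\mathfrak{sp}(S)$, let $\iota_S(X)$ be the
symmetrized quadratic element with $[\iota_S(X),a]=\hbar\,X\cdot a$. At
$\hbar=0$ it gives the moment map $\mu_S$, up to a sign which plays no role.
For a smooth affine variety $Y$, let $\cD_\hbar(Y)$ be the $\C[\hbar]$-algebra
generated by $\C[Y]$ and the operators $\hbar\partial$, where $\partial$ is a
vector field. Tensor products of these algebras are taken over $\C[\hbar]$.
We drop the subscript $\hbar$ for the fiber at $\hbar=1$. Set
\[
 \cA=\cA(V),\qquad\iota=\iota_V,\qquad\cZ=\cA^G,\qquad Z=\iota(Z(\fg)).
\]
The algebra $\cA$ is a simple domain, and $Z$ is central in $\cZ$. Let
$a\mapsto a^\natural$ be the equivariant projection from $\cA$ to $\cZ$.

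Realize $\cA$ on the Schwartz space of $\C^n$ by the operators $z_k$ and
$\partial_k=\partial/\partial z_k$. The formal adjoints $a^*$ are
antiholomorphic operators, so they commute with $\cA$. The oscillator
representation satisfies
\[
 \omega(g)a\,\omega(g)^{-1}=g\cdot a,\qquad d\omega(X)=\iota(X)-\iota(X)^*.
\]
Thus $\iota(X)=\frac12\bigl(d\omega(X)-i\,d\omega(iX)\bigr)$ is the holomorphic
part of the action of $\fg$.

Let $\phi$ be the unit vector proportional to $e^{-|z|^2}$. Let $j$ be the
antilinear automorphism of $\cA$ with $j(z_k)=-\partial_k$ and
$j(\partial_k)=z_k$. Then
\begin{equation}\label{eq:j}
 a^*\phi=j(a)\phi\qquad(a\in\cA).
\end{equation}
This is clear for generators, and follows for products because $\cA^*$
commutes with $\cA$. The map $a\mapsto a\phi$ is a bijection from $\cA$ onto
the dense subspace $\cH=\C[z,\bar z]\phi$. Put $\Tr(a)=(a\phi\mid\phi)$, where
the inner product is linear in the first variable. By \eqref{eq:j},
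\begin{equation}\label{eq:trace}
 (b\phi\mid a\phi)=\Tr\bigl(b\,j(a)\bigr),\qquad
 \Tr(ab)=(b\phi\mid j(a)\phi)=\Tr\bigl(b\,j^2(a)\bigr).
\end{equation}

The centralizer of $j$ in $\Sp(V)$ is a maximal compact subgroup, and it fixes
$\phi$. After a conjugation we may assume that it contains the image of $K$,
and that each $z_k$ is a $T$-eigenvector, of weight $\beta_k$. Then $j$
preserves $\cZ$ and $Z$, and $\Tr(a)=\Tr(a^\natural)$. A Gaussian integral gives
\begin{equation}\label{eq:coefficient}
 \bigl(\omega(e^{X/2})\phi\mid\phi\bigr)
 =\prod_{k=1}^n\frac1{\cosh(\beta_k(X)/2)}\qquad(X\in\ft_0).
\end{equation}

\subsection{Direct integrals}
We use the following standard facts on irreducible unitary representations
$\pi$ of $G$ (see \cite{Duflo} and \cite[Chapter~IV, \S5]{Hel}).
\begin{enumerate}
\item[(a)] The lowest $K$-type of $\pi$ has multiplicity one.
\item[(b)] The real part of $\lambda_\pi$ is bounded as $\pi$ runs over the
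representations containing a given $K$-type.
\item[(c)] If $\pi$ is spherical, then $\dim\pi^K=1$, the representation is
determined by $\lambda=\lambda_\pi$, and $-\bar\lambda\in W\lambda$.
\end{enumerate}
Put $\Delta(X)=\prod_{\alpha>0}2\sinh(\alpha(X)/2)$ and
$\varpi(\lambda)=\prod_{\alpha>0}\ip\alpha\lambda$. The spherical function in
(c) is given by
\begin{equation}\label{eq:spherical-function}
 \Delta(X)\varphi_\lambda(e^{X/2})
 =\frac{\varpi(\rho)}{\varpi(\lambda)}\sum_{w\in W}\det(w)e^{\ip{w\lambda}X}.
\end{equation}

Write $v_\pi$ for the components of $v\in\cH$ in \eqref{eq:integral}. The space
$\cH$ has countable dimension and consists of smooth vectors. Hence, for almost
every $\pi$, the map $v\mapsto v_\pi$ is linear, commutes with $K$ and the Lie
algebra, and has dense image $\cH_\pi$ (see \cite{Penney}). For $p\in\cZ$ and
$v,v'\in\cH$, the identity $(Spv\mid v')=(Sv\mid p^*v')$ holds for
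$S=\omega(g)$. It therefore holds for every $S$ in the von Neumann algebra
generated by $\omega(G)$, which contains the diagonal operators of
\eqref{eq:integral}. Consequently, for almost every $\pi$,
\begin{equation}\label{eq:descend}
 \bigl((pv)_\pi\mid v'_\pi\bigr)=\bigl(v_\pi\mid(p^*v')_\pi\bigr).
\end{equation}
Thus $p$ and $p^*$ descend to commuting, mutually adjoint operators on
$\cH_\pi$.

\subsection{Three analytic lemmas}
Let $\fa_0$ be a Euclidean space with complexification $\fa$, and let $\Gamma$
be a finite orthogonal group on $\fa_0$. Set
\[
 E_X(x)=\sum_{\gamma\in\Gamma}e^{\ip{\gamma X}x}.
\]

\begin{lemma}\label{lem:support}
Let $m$ be a finite positive measure on $\fa$. If
$\int|E_X|^2dm\leq C(1+|X|)^Ne^{2c|X|}$ for all $X\in\fa_0$, then
$|\re x|\leq c$ on the support of $m$.
\end{lemma}
\begin{proof}
The $E_{kX}(x)$ are the power sums of the numbers $e^{\ip{\gamma X}x}$.
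Newton's identities give
\[
 |e^{\ip Xx}|\leq C\max_{1\leq k\leq|\Gamma|}|E_{kX}(x)|^{1/k}.
\]
By H\"older's inequality, $\int e^{2\ip X{\re x}}dm\leq C(1+|X|)^Ne^{2c|X|}$.
Now let $X$ tend to infinity along a ray.
\end{proof}

The next lemma is the division estimate of Ehrenpreis and Malgrange.

\begin{lemma}\label{lem:division}
Let $\delta\neq0$ be a polynomial of degree $N$ on $\fa$. If $F$ is holomorphic
near the closed ball of radius $\epsilon$ about $x$, then
\[
 |F(x)|\leq C\epsilon^{-N}\sup_{|x'-x|\leq\epsilon}|\delta(x')F(x')|,
\]
where $C$ depends only on $\delta$.
\end{lemma}
\begin{proof}
Choose a unit vector $e$ at which the leading form of $\delta$ has a value
$c\neq0$. Then $\delta(x+te)=c\prod_k(t-t_k)$, and
$|t-t_k|=|\epsilon-\bar t_kt/\epsilon|$ for $|t|=\epsilon$. Apply the maximum
principle to $F(x+te)\prod_k(\epsilon-\bar t_kt/\epsilon)$.
\end{proof}

\begin{lemma}\label{lem:Riesz}
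Let $m_0,m_1$ be finite complex measures on $\fa_0$, and let $u\in\fa_0$.
Suppose that their Fourier transforms satisfy
$\widehat m_1(X)=e^{\ip Xu}\widehat m_0(X)$ for all $X\in\fa_0$. If $m_0$ is
absolutely continuous, then so is $m_1$.
\end{lemma}
\begin{proof}
We may assume $|u|=1$. Let $\kappa$ be the projection of $|m_0|+|m_1|$ to
$u^\perp$, and disintegrate $m_k=\int m_k^y\,d\kappa(y)$ along the lines
parallel to $u$. For almost every $y$, one has
$\widehat{m_1^y}(t)=e^t\,\widehat{m_0^y}(t)$ for all real $t$. Let $P$ be the
Poisson kernel, whose Fourier transform is $e^{-|t|}$. The Fourier transform of
$m_1^y-P*m_0^y$ vanishes for $t\leq0$. By the theorem of F.~and M.~Riesz,
$m_1^y$ is absolutely continuous. Moreover $m_0^y$, and hence $m_1^y$, vanishes
almost everywhere for the singular part of $\kappa$. The lemma follows.
\end{proof}

\section{The invariant algebra}\label{sec:algebra}
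\subsection{Local structure}
The following is a version for Weyl algebras of Knop's symplectic local
structure theorem (see \cite{Knop3}). When a group acts on a variety $Y$, we
write $X_Y$ for the derivation of $\C[Y]$ defined by an element $X$ of its Lie
algebra. A parabolic subgroup $P=LU$ acts on $U=P/L$, and $\rho_\fu$ denotes
half the trace of $\fp$ on $\fu$.

\begin{proposition}\label{prop:local}
There exist a standard parabolic subgroup $P=LU$, a torus $A$ on which $L$ acts
through a homomorphism $L\to A$, and a symplectic $L$-module $S$ with the
following properties. Let $U$ act trivially on $A$ and $S$, and let
$\fa\subset\ft^*$ be the complex span of the pullbacks of the characters
of $A$.
\begin{enumerate}
\item[(i)] The centralizer of $\fa$ in $G$ is $L$.
\item[(ii)] There is a graded $P$-equivariant embedding
\[
 \cA_\hbar(V)\longrightarrow
 \cD_\hbar(U)\otimes\cD_\hbar(A)\otimes\cA_\hbar(S)
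\]
which defines an open immersion $T^*U\times T^*A\times S\to V$ at $\hbar=0$,
and under which
\[
 \iota(X)\longmapsto\hbar\bigl(X_U-\rho_\fu(X)+X_A\bigr)+\iota_S(X)
 \qquad(X\in\fp).
\]
Here the invariant operators $\hbar\partial$ on $U$ and $A$ have degree two,
$\C[U]$ has degree zero, and the characters of $A$ are homogeneous.
\item[(iii)] The module $S$ is the sum of the standard modules of some distinct
simple factors $\mathfrak{sp}_{2k}$ of $\fl$, where $k\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Properties (i) and (ii) hold for $P=G$, $A=1$ and $S=V$. Suppose that they hold
for some data, and that $S$ contains a highest weight vector $v$, of weight
$\chi$, with $\mu_S(v)=0$. We shall construct new data with a smaller $S$.

Let $P_1=L_1U_1\subset L$ be the stabilizer of the line $\C v$. The space
$E=\C v+\fl v=\C v\oplus\fu_1^-v$ is $P_1$-stable, and it is isotropic because
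$\mu_S(v)=0$. Choose an $L_1$-stable symplectic decomposition
$S=(E\oplus E^*)\oplus S_1$. Then
$\cA_\hbar(S)=\cD_\hbar(E^*)\otimes\cA_\hbar(S_1)$. The open set $\{v\neq0\}$
in $E^*$ is $Y\times\C^\times$, where $Y$ has the linear coordinates
$\fu_1^-v/v$ and $\C^\times$ has the coordinate $v$. Since
$\chi(\alpha^\vee)>0$ for the roots $\alpha$ of $\fu_1$, the $U_1$-orbit of
$0\in Y$ is open. Orbits of unipotent groups on affine varieties are closed, so
$Y\simeq P_1/L_1=U_1$. We obtain
\begin{equation}\label{eq:first-splitting}
 \cA_\hbar(S)[v^{-1}]=\cD_\hbar(Y)\otimes\cB,\qquad
 \cB=\cD_\hbar(\C^\times)\otimes\cA_\hbar(S_1).
\end{equation}
For $X\in\fl_1$ we have
\begin{equation}\label{eq:levi-moment}
 \iota_S(X)=\hbar\bigl(X_Y+X_{\C^\times}+\tfrac12\tr_EX\bigr)+\iota_{S_1}(X),
 \qquad \tr_E=(\dim E)\chi-2\rho_{\fu_1}.
\end{equation}

The factors in \eqref{eq:first-splitting} need not be $U_1$-stable, so we
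modify them. The centralizer $\C[Y]\otimes\cB$ of $\C[Y]$ is $P_1$-stable. Let
$\cC$ be its algebra of $U_1$-invariants. As $U_1$ acts simply transitively on
$Y$, we have $\C[Y]\otimes\cB=\C[Y]\otimes\cC$, and evaluation at $0$ is an
$L_1$-isomorphism $\cC\simeq\cB$. For $X\in\fu_1$, the difference
$\iota_S(X)-\hbar X_Y$ lies in $\C[Y]\otimes\cB$. Filtering by the order along
$Y$, we see that $\C[Y]$ and $\iota_S(\fu_1)$ generate a copy of
$\cD_\hbar(U_1)$, and that
\begin{equation}\label{eq:second-splitting}
 \cA_\hbar(S)[v^{-1}]=\cD_\hbar(U_1)\otimes\cC\simeq\cD_\hbar(U_1)\otimes\cB.
\end{equation}
For $X\in\fl_1$, write $X_Y=\sum_kc_k(X_k)_Y$ with $X_k\in\fu_1$ and with
$c_k\in\C[Y]$ vanishing at $0$. The copy of $\hbar X_Y$ in the new first factor
is $\sum_kc_k\iota_S(X_k)$. The element $\iota_S(X)-\sum_kc_k\iota_S(X_k)$
commutes with this factor, so it belongs to $\cC$. Its value at $0$ is
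$\iota_S(X)-\hbar X_Y$. Hence \eqref{eq:levi-moment} also holds in
\eqref{eq:second-splitting}. The multiple of $\chi$ in \eqref{eq:levi-moment}
is removed by an automorphism of $\cD_\hbar(\C^\times)$ adding a multiple of
$\hbar$ to $\hbar v\partial_v$. Thus (i) and (ii) hold for $L_1$, $UU_1$,
$A\times\C^\times$ and $S_1$.

The process ends when $\mu_S(v)\neq0$ for every highest weight vector $v$. Then
$\mu_S(v)$ is a highest weight vector of $\fl^*$ of weight $2\chi$, and it
vanishes on $\ft$. So $2\chi$ is the highest root of a simple factor. Half of a
root is a weight only for the long roots of $\mathfrak{sp}_{2k}$, and $v$
generates the standard module of that factor. This module occurs only once,
since a quadratic form in at least two variables has a nontrivial zero. This
gives (iii).
\end{proof}

Fix these data. Let $\Sigma=T^*A\times S\subset V$ be the slice through the
zero covector at $1\in U$. Let $e\in[\fl,\fl]$ be the sum of highest root
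vectors of the factors in (iii).

\begin{lemma}\label{lem:classical}
The set $G\Sigma$ is dense in $V$. For generic $v\in\Sigma$, the element
$\mu(v)$ is conjugate to $x+e$, where $x\in\fa$ is the pullback of the
$T^*A$-component of $v$. The stabilizer $G_v$ contains a maximal unipotent
subgroup of the centralizer of the semisimple part of $\mu(v)$. If $d<\infty$,
then $L\to A$ is surjective.
\end{lemma}
\begin{proof}
By (ii), $\mu(v)$ lies in $\fu^\perp=\fp$, and its $\fl$-component is
$x+\mu_S(s)$, where $s$ is the $S$-component of $v$. After acting by $[L,L]$, we
may assume that $s$ is a sum of highest weight vectors and that $\mu_S(s)=e$.
By (i), a generic $x$ has centralizer $L$. Hence $\mu(v)$ is $U$-conjugate to
$x+e$, and $\operatorname{ad}\mu(v)$ is invertible on $\fg/\fp$. Near $v$, the
set $U\Sigma$ is the zero fiber of $V\to\fu^*=\fg/\fp$. It is therefore
transversal to $Gv$, and $G\Sigma$ is dense.

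The group $G_v$ contains a maximal unipotent subgroup of $L$. It is contained
in the centralizer of the semisimple part of $\mu(v)$, which is conjugate to
$L$. This proves the third assertion.

Put $r=\dim\fa$. A generic $L$-orbit in $\Sigma$ has codimension $2\dim A-r$.
Since $\dim V-\dim\Sigma=\dim G/L$, a generic $G$-orbit in $V$ has at least this
codimension. The field $\C(\overline{\mu(V)})^G$ has transcendence degree at
most $r$. So $d<\infty$ forces $\dim A=r$.
\end{proof}

\subsection{The Harish-Chandra homomorphism}
From here until the end of Section~\ref{sec:cyclic}, we assume $d<\infty$. The
characters of $A$ then form a lattice in $\fa_0=\fa\cap\ft_0$. Let $S_+$ be the
$(B\cap L)$-stable Lagrangian subspace of $S$, and let $\rho_S$ be half the sum
of its weights. Put
\[
 \xi=\rho-\rho_\fu-\rho_S.
\]
This vector lies in the real span of the roots of $L$, so it is orthogonal to
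$\fa$. It is dominant and regular for $L$. Let $\Gamma'$ be the group of
transformations of $\fa$ induced by the elements $w\in W$ with $w\fa=\fa$ and
$w\xi=\xi$.

The next result is an analogue of Knop's Harish-Chandra homomorphism
(see \cite{Knop1}).

\begin{proposition}\label{prop:HC}
There are a subgroup $\Gamma\subset\Gamma'$ of index $d$ and an isomorphism
$\cZ\simeq\C[\fa]^\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] For $q\in Z(\fg)$, the element $\iota(q)$ corresponds to
$x\mapsto q(\xi+x)$. The ring $\cZ$ is finite over $Z$, of rank $d$.
\item[(ii)] For $a,b\in\cA$, the map $D_{a,b}:p\mapsto(apb)^\natural$ on $\cZ$
has the form
\begin{equation}\label{eq:difference}
 (Dp)(x)=\sum_\nu r_\nu(x)\,p(x+\nu),
\end{equation}
where $\nu$ runs over a finite subset of $\fa_0$ and $r_\nu\in\C(\fa)$.
\item[(iii)] Restriction to $\Sigma$ identifies $\C[V]^G$ with
$\C[\fa]^\Gamma$, the linear functions on $\fa$ having degree two.
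\end{enumerate}
\end{proposition}
\begin{proof}
Choose a central cocharacter $\zeta$ of $L$ which is positive on the roots of
$\fu$. Let $\C[U]_k$, for $k\geq0$, be its eigenspace of weight $-k$. An element
$p\in\cZ$ lies in $\cD(U)^U\otimes\cD(A)\otimes\cA(S)$. Its first factor is a
copy of $U(\fu)$, whose augmentation ideal lowers $k$. Applying the
augmentation gives a homomorphism
\[
 h:\cZ\longrightarrow\bigl(\cD(A)\otimes\cA(S)\bigr)^L=\C[\fa].
\]
The last equality holds because $\cA(S)^{[L,L]}=\C$ and $L\to A$ is surjective.

Let $x$ be the generic point of $\fa$, and consider the $\cA$-module
\[
 \mathcal N=\bigoplus_{k,\nu}\mathcal N_{k,\nu},\qquad
 \mathcal N_{k,\nu}=\C[U]_k\otimes\C(\fa)\,t^{x+\nu}\otimes\cA(S)/\cA(S)S_+.
\]
Here $\nu$ runs over the characters of $A$, and $t$ is the variable on $A$. The
vector $n_0=1\otimes t^x\otimes1$ is a highest weight vector for $\fg$, of
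weight $\xi+x-\rho$. Moreover $pn_0=h(p)n_0$ for $p\in\cZ$. Hence
$h(\iota(q))(x)=q(\xi+x)$.

An element $p\in\cZ$ commutes with $\iota(\zeta)$, so it preserves
$\nu(\zeta)-k$. On $\mathcal N_{k,\nu}$ it acts by the scalar $h(p)(x+\nu)$,
modulo terms with smaller $k$. For a fixed value of $\nu(\zeta)-k$, each $\nu$
occurs for at most one $k$. The scalars $\ip{x+\nu}{x+\nu}$ are pairwise
distinct. Therefore the Casimir element is diagonalizable on $\mathcal N$, and
on its eigenspace belonging to $\nu$ every $p\in\cZ$ acts by $h(p)(x+\nu)$.
Since $\cA$ is simple, $\mathcal N$ is faithful, and so $h$ is injective. From
now on we write $p$ for $h(p)$.

There are finitely many $a_l,b_l\in\cA$ with $(apb)^\natural=\sum_la_lpb_l$ for
all $p\in\cZ$. Decompose $b_ln_0=\sum_\nu n_{l,\nu}$ into Casimir eigenvectors.
Then
\[
 (D_{a,b}p)(x)\,n_0=\sum_\nu p(x+\nu)\sum_la_ln_{l,\nu}.
\]
Applying a $\C(\fa)$-linear form with value one on $n_0$ proves (ii).

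The ring $\C[\fa]$ is finite over $Z$. If $w\in W$ sends a generic point of
$\xi+\fa$ into $\xi+\fa$, then it preserves this affine space and fixes $\xi$.
So $\Frac Z=\C(\fa)^{\Gamma'}$. By Galois theory, $\Frac\cZ=\C(\fa)^\Gamma$ for
a subgroup $\Gamma\subset\Gamma'$. The ring $\cZ$ is normal, because its
associated graded ring $\C[V]^G$ is a finitely generated normal domain. Hence
$\cZ=\C[\fa]^\Gamma$.

The map $h$ is defined over $\C[\hbar]$ and is graded. At $\hbar=0$ it is
restriction to $\Sigma$, which is injective by Lemma~\ref{lem:classical}. The
image of $\C[V]^G$ is thus spanned by the leading forms of the elements of
$\C[\fa]^\Gamma$. This proves (iii).

It remains to compute the index. Suppose that $x\in\fa$ is generic and that
$x'\in\fa$ is conjugate to $x$. Then $x'=wx$ with $w\fa=\fa$, and we can choose
$w$ to preserve the positive roots of $L$. The elements $x+e$ and $x'+e$ are
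conjugate if and only if $w$ permutes the simple factors of $\fl$ that act on
$S$. This means $w\rho_S=\rho_S$, or equivalently $w\xi=\xi$. Conversely, an
element preserving $\fa$ and fixing $\xi$ preserves the positive roots of $L$.
By Lemma~\ref{lem:classical} and Rosenlicht's theorem,
$\C(\overline{\mu(V)})^G$ restricts to $\C(\fa)^{\Gamma'}$. Together with (iii)
and \eqref{eq:fractions}, this gives $d=[\Gamma':\Gamma]$.
\end{proof}

\subsection{Difference operators}
By a \emph{difference operator} we mean a map $D:\cZ\to\cZ$ of the form
\eqref{eq:difference}. Its \emph{shifts} are the $\nu$ with $r_\nu\neq0$. The
homomorphisms $p\mapsto p(\,\cdot+\nu)$ are distinct, so the coefficients are
unique. In particular,
\begin{equation}\label{eq:equivariance}
 r_{\gamma\nu}(\gamma x)=r_\nu(x)\qquad(\gamma\in\Gamma).
\end{equation}

\begin{lemma}\label{lem:poles}
The coefficient $r_\nu$ is regular at $x_0$ if
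$x_0+\nu\notin\Gamma(x_0+\nu')$ for every shift $\nu'\neq\nu$. Its poles lie on
hyperplanes $\ip\alpha x=c$, where $\alpha\in\fa_0$ is a unit normal vector of
a reflection in $\Gamma$ and $c$ is real. If $c=0$, then $\ip\alpha\nu\neq0$.
\end{lemma}
\begin{proof}
Let $p\in\cZ$. Expanding $\prod_{\nu'\neq\nu}(t-p(x+\nu'))=\sum_kc_k(x)t^k$, we
find that
\[
 r_\nu(x)\prod_{\nu'\neq\nu}\bigl(p(x+\nu)-p(x+\nu')\bigr)
 =\sum_kc_k(x)D(p^k)(x)
\]
is a polynomial. Since $\cZ$ separates $\Gamma$-orbits, the first assertion
follows. The polar divisor is therefore contained in the union of the proper
affine subspaces $\{x+\nu=\gamma(x+\nu')\}$. Such a subspace is a hyperplane
only if $\gamma$ is a reflection. If it contains $0$, then
$\gamma\nu=\nu'\neq\nu$.
\end{proof}

\section{A bound for the weights}\label{sec:weights}
For a self-dual $G$-module $E$ and $X\in\ft_0$, put
\[
 f_{G,E}(X)=\frac14\sum_\alpha|\alpha(X)|-\frac14\sum_\beta|\beta(X)|.
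\]
Here $\alpha$ runs over all roots, and $\beta$ runs over the weights of $E$
with multiplicity. Functions of this kind were introduced by Benoist--Kobayashi
in their study of temperedness (see \cite{BK}). We need the following bound.

\begin{proposition}\label{prop:weights}
For all $X\in\ft_0$, one has $f_{G,V}(X)\leq|\xi|\,|X|$.
\end{proposition}

For $Y\in\ft_0$, write $E^Y$ for the kernel of $Y$ on $E$. The next lemma holds
for every connected reductive group.

\begin{lemma}\label{lem:maximum}
Let $E$ be a self-dual $G$-module. Suppose that $f_{G,E}$ attains a positive
maximum $c$ on the unit sphere at $Y$. Then the restriction map
$\C[E]^G\to\C[E^Y]$ is injective.
\end{lemma}
\begin{proof}
We use induction on $\dim G$, and we may assume $E^G=0$. Let $M$ be the
centralizer of $Y$.

Suppose first that some nonzero $v\in E^Y$ has a closed $M$-orbit. By Luna's
criterion \cite{Luna}, a point fixed by a torus has a closed $G$-orbit if its
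orbit under the centralizer of that torus is closed. So $Gv$ is closed, and
$H=G_v^\circ$ is a proper reductive subgroup. After conjugation by $M$, some
maximal torus of $H$ lies in $T$ and has $Y$ in its Lie algebra. Choose an
$H$-stable decomposition $E=\fg v\oplus E'$. Since $\fg v\simeq\fg/\fh$, the
module $E'$ is self-dual and $f_{H,E'}$ is the restriction of $f_{G,E}$. Let
$F\in\C[E]^G$ vanish on $E^Y$. By induction, $F$ vanishes on $v+E'$. As
$G(v+E')$ is dense in $E$, we get $F=0$.

In the remaining case, $E^Y$ equals its null cone for $M$. We show in three
steps that $G$ has a dense orbit in $E$, which proves the lemma.

\emph{Step 1: $E^Y=0$ and $M=T$.}
For $X\in\ft_0$ and small $\epsilon>0$,
\[
 2c+2\epsilon f_{M,E^Y}(X)=f_{G,E}(Y+\epsilon X)+f_{G,E}(Y-\epsilon X)
 \leq2c+O(\epsilon^2).
\]
Hence $f_{M,E^Y}\leq0$. Suppose $E^Y\neq0$. By the Hilbert--Mumford criterion
and the irreducibility of $E^Y$, there is a cocharacter $X$ whose positive
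weight space $E_+\subset E^Y$ satisfies $ME_+=E^Y$. For generic $v\in E_+$, the
action on $v$ then maps the negative weight space of $\fm$ onto $E^Y/E_+$. This
quotient is nonzero by self-duality, and the map strictly raises $X$-weights. A
nonzero maximal minor matches the weights $b\leq0$ of $E^Y$ injectively with
weights $a<b$ of $\fm$. Thus $f_{M,E^Y}(X)>0$, a contradiction. So $E^Y=0$, and
$f_{M,0}\leq0$ gives $M=T$.

\emph{Step 2: Every irreducible summand has a weight $\alpha/2$.}
For the rest of this proof, order the roots by $Y$. Let $\eta$ be the sum of
the weights of $E$ which are positive on $Y$. Near $Y$, the function $f_{G,E}$
is the linear form $\rho-\eta/2$, so
\begin{equation}\label{eq:critical}
 \rho-\eta/2=cY.
\end{equation}
In particular, $\eta(\alpha^\vee)\leq1$ for every simple root $\alpha$.
Decompose $E$ into irreducible $\alpha$-strings. A string with $a$ positive and
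$b$ negative weights contributes $ab$ to $\eta(\alpha^\vee)$. Call it
\emph{mixed} if $ab\neq0$. There is at most one mixed $\alpha$-string, and it
has length two. By self-duality its weights are $\pm\alpha/2$.

The center of $\fg$ acts trivially on an irreducible summand containing a mixed
string. In any other irreducible summand, the positive part is $\fg$-stable, so
all weights have the same sign. The central component $\eta_0$ of $\eta$ is
therefore the sum of the traces of $\fg$ on the entirely positive summands. If
there were such a summand, then $\eta_0(Y)>0$. But \eqref{eq:critical} gives
$c\,\eta_0(Y)=-|\eta_0|^2/2$. By self-duality there is no entirely negative
summand either. So each irreducible summand $E'$ contains a mixed
$\alpha$-string, where $\alpha=2\varepsilon_k$ is the long simple root of a
factor $\mathfrak{sp}_{2k}$. Different summands give different factors.

\emph{Step 3: $E'$ is the standard module of this factor.}
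For a simple root $\alpha'\neq\alpha$, no $\alpha'$-string in $E'$ is mixed,
since $(\alpha-\alpha')/2$ is not in the root lattice. If another simple factor
acted nontrivially, then $\pm\varepsilon_k+\alpha'$ would be weights of $E'$ for
one of its simple roots $\alpha'$. They would have the same signs as
$\pm\varepsilon_k$, giving a second mixed $\alpha$-string. So only
$\mathfrak{sp}_{2k}$ acts on $E'$, and the claim follows for $k=1$.

By \eqref{eq:critical}, the numbers $\varepsilon_l(Y)$ are positively
proportional to $k-l+\frac12$. If $k\geq2$ and $E'$ is not the standard module,
then it has the weight $\varepsilon_1-2\varepsilon_2$ when $k=2$, and the
weight $\varepsilon_{k-2}-\varepsilon_{k-1}-\varepsilon_k$ when $k\geq3$. This
weight is positive, and it becomes negative when its first two indices are
interchanged. We obtain a mixed string for a short simple root, a
contradiction.

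Hence $E$ is a sum of standard modules of distinct symplectic factors, and it
has a dense orbit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
We may assume that $f_{G,V}$ has a positive maximum $c$ on the unit sphere,
attained at $Y$. Let $V_+$ and $\fg_+$ be the positive weight spaces of $Y$, and
let $\fm$ be its centralizer. The generator $n_0$ of $\cA/\cA V_+$ is killed by
$\fg_+$, and $\iota(Y)n_0=-\frac12\tr_{V_+}(Y)n_0$. Consider the element
\[
 q(\lambda)=\prod_{w\in W}\bigl(\ip{w\lambda}Y-c\bigr)
\]
of $Z(\fg)$. It acts on $n_0$ through its Harish-Chandra projection to $Z(\fm)$.
This projection is divisible by
\[
 Y+\tfrac12\tr_{\fg_+}(Y)-c=Y+\tfrac12\tr_{V_+}(Y).
\]
Hence $\iota(q)\in\cA V_+$. Since $V_+$ is isotropic, the principal symbol of
$\iota(q)$ lies in the ideal generated by $V_+$, so it vanishes on $V^Y$.
Lemma~\ref{lem:maximum} gives $\iota(q)=0$. By Proposition~\ref{prop:HC}(i), we
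have $q(\xi)=0$, and thus $c\leq|\xi|$.
\end{proof}

\section{The spherical spectrum}\label{sec:spherical}
\subsection{Spectral measures}
On $\cH_\pi$, the algebra $Z$ acts by scalars. Thus $\cZ$ acts through a
finite-dimensional quotient, and by \eqref{eq:descend} it acts by normal
operators. It follows that $\cH_\pi$ is the orthogonal sum of finitely many
joint eigenspaces, indexed by points $x\in\fa/\Gamma$ with
$\xi+x\in W\lambda_\pi$. The projections are given by elements of $\cZ$ which
can be chosen measurably in $\lambda_\pi$. For $v\in\cH$, let $v_{\pi,x}$ be the
components of $v_\pi$, and set
\[
 m_v=\int\sum_x\|v_{\pi,x}\|^2\,\delta_x\,d\sigma(\pi).
\]
We regard $m_v$ as a $\Gamma$-invariant measure on $\fa$. Then
\begin{equation}\label{eq:spectral}
 (pv\mid p'v)=\int p\,\overline{p'}\,dm_v\qquad(p,p'\in\cZ).
\end{equation}

\begin{lemma}\label{lem:moments}
The real part of $x$ is bounded on the support of $m_v$, and
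$\int e^{\epsilon|x|}dm_v<\infty$ for some $\epsilon>0$.
\end{lemma}
\begin{proof}
The first assertion follows from fact (b), since $v$ is $K$-finite. The element
$\Omega=\ip xx$ of $Z$ has degree at most four in $\cA$. The operators $z_k$
and $\partial_k$ have norm $O(\sqrt{l+1})$ on the Hermite functions of degree
at most $l$. Hence $\|\Omega^kv\|\leq C^{k+1}(2k)!$. On the support of $m_v$ we
have $|x|^2\leq|\Omega(x)|+C$. So $\int|x|^{2k}dm_v\leq C^{k+1}(2k)!$, which
gives the second assertion.
\end{proof}

Put $m=m_\phi$, so that $\Tr(p)=\int p\,dm$ for $p\in\cZ$.

\begin{proposition}\label{prop:axis}
The measure $m$ is supported on $i\fa_0$. It gives no mass to the set of points
with nontrivial stabilizer in $\Gamma$.
\end{proposition}
\begin{proof}
Set $\Phi(X)=\Delta(X)\bigl(\omega(e^{X/2})\phi\mid\phi\bigr)$. By
\eqref{eq:coefficient} and Proposition~\ref{prop:weights}, the function $\Phi$
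and all its derivatives are $O(e^{|\xi||X|})$ on $\ft_0$. By
\eqref{eq:spherical-function},
\begin{equation}\label{eq:Theta}
 \Theta(X):=\frac{\varpi(\partial)\Phi(X)}{\varpi(\rho)}
 =\int\sum_{w\in W}e^{\ip{w(\xi+x)}X}\,dm(x).
\end{equation}
For $m$-almost every $x$, the element $\lambda=\xi+x$ satisfies
$-\bar\lambda\in W\lambda$. Therefore
\[
 \int\Bigl|\sum_{w\in W}e^{\ip{w(\xi+x)}X}\Bigr|^2dm(x)
 =\sum_{w\in W}\Theta(X-wX)=O(e^{2|\xi||X|}).
\]
Lemma~\ref{lem:support}, applied to $W$ acting on $\ft$, gives
$|\xi+\re x|\leq|\xi|$ on the support of $m$. Since $\xi\perp\fa$, this means
$\re x=0$.

If $x\in i\fa_0$ has a nontrivial stabilizer in $\Gamma$, then $\xi+x$ has a
nontrivial stabilizer in $W$. So some root $\alpha$ is orthogonal to both $\xi$
and $x$. Fix a root $\alpha\perp\xi$. Locally uniformly for real $t$,
\[
 \theta(t):=\lim_{s\to\infty}e^{-s|\xi|^2}\Theta(s\xi+t\alpha)
 =\sum_{w\xi=\xi}\int e^{t\ip{wx}\alpha}\,dm(x).
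\]
By \eqref{eq:Theta}, $\Theta$ is the derivative along $\alpha$ of a function
bounded by $Ce^{|\xi||X|}$. Also $|\xi|\,|s\xi+t\alpha|-s|\xi|^2\to0$ as
$s\to\infty$. Hence $\bigl|\int_0^t\theta\bigr|\leq2C$ for all $t$, and $\theta$
has mean value zero. This mean value is
$\sum_{w\xi=\xi}m(\{x:\ip{wx}\alpha=0\})$. Thus $m(\alpha^\perp\cap\fa)=0$.
\end{proof}

The support of $m$ is Zariski dense in $\fa$, because $p\phi\neq0$ for
$p\neq0$. By \eqref{eq:j}, one has $j(p)=\bar p$ on this support. Hence
\begin{equation}\label{eq:j-on-Z}
 j(p)(x)=\overline{p(-\bar x)},\qquad j^2(p)=p\qquad(p\in\cZ).
\end{equation}

\subsection{Absolute continuity}
We now use the trace identity.

\begin{proposition}\label{prop:Lebesgue}
The measure $m$ is equivalent to Lebesgue measure on $i\fa_0$.
\end{proposition}
\begin{proof}
We may assume $\fa\neq0$. Fix $x_0\in i\fa_0$ with trivial stabilizer in
$\Gamma$. The points $x_0+\nu$, for $\nu\in\fa_0$, lie in distinct
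$\Gamma$-orbits. By Lemma~\ref{lem:poles}, all coefficients of all difference
operators are regular at $x_0$. Let $\mathcal S$ be the set of $\nu$ such that
$r_\nu(x_0)\neq0$ for some $D_{a,b}$.

\emph{Step 1: $\mathcal S$ spans $\fa$.}
Otherwise some nonzero $p\in\cZ$ vanishes on $x_0+\mathcal S$. Then
$(apb)^\natural$ vanishes at $x_0$ for all $a,b\in\cA$. This is impossible,
since $\cA$ is simple and so $1\in\cA p\cA$.

\emph{Step 2: For $\nu\in\mathcal S$, there are $R,R'\in\C[\fa]$ with
$R(x_0)\neq0$ and}
\begin{equation}\label{eq:shift}
 \int F(x)R(x)\,dm(x)=\int F(x-\nu)R'(x)\,dm(x)\qquad(F\in\C[\fa]).
\end{equation}
Choose $D=D_{a,b}$ with $r_\nu(x_0)\neq0$, and put $D'=D_{b,j^2(a)}$. By
\eqref{eq:trace} and \eqref{eq:j-on-Z}, we have
$\int p'\,Dp\,dm=\int p\,D'p'\,dm$ for $p,p'\in\cZ$. Write
$D'p(x)=\sum_{\nu'}r'_{\nu'}(x)p(x-\nu')$. Let $\nu'$ run over a finite
$\Gamma$-stable set containing all indices which occur in $D$ or $D'$. For
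$\Psi\in\cZ\otimes\cZ$ we then have
\begin{equation}\label{eq:transpose}
 \int\sum_{\nu'}r_{\nu'}(x)\Psi(x+\nu',x)\,dm(x)
 =\int\sum_{\nu'}r'_{\nu'}(x)\Psi(x,x-\nu')\,dm(x),
\end{equation}
where both sums are polynomials. Choose $p\in\cZ$ such that
\[
 c(x)=\prod_{\nu'\neq\nu}\bigl(p(x+\nu)-p(x+\nu')\bigr)
\]
is nonzero at $x_0$. The function $r'_\nu$ is regular at $x_0+\nu$ by
Lemma~\ref{lem:poles}, because $x_0+\nu-\nu'$ has nonzero real part for
$\nu'\neq\nu$. So there is a polynomial $c_1$ with $c_1(x_0)\neq0$ for which
\[
 R(x)=(cc_1)(x)\,r_\nu(x),\qquad R'(x)=(cc_1)(x-\nu)\,r'_\nu(x)
\]
are polynomials. Take
\[
 \Psi(x',x)=\sum_{\gamma\in\Gamma}(c_1F)(\gamma x)
 \prod_{\nu'\neq\nu}\bigl(p(x')-p(\gamma x+\nu')\bigr).
\]
Then $\Psi(x+\nu',x)=\sum_{\gamma\nu'=\nu}(cc_1F)(\gamma x)$. By
\eqref{eq:equivariance}, the integrands in \eqref{eq:transpose} are the sums of
the $\Gamma$-translates of $F(x)R(x)$ and of $F(x-\nu)R'(x)$, respectively.
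Since $m$ is $\Gamma$-invariant, \eqref{eq:shift} follows.

\emph{Step 3: The density.}
By Lemma~\ref{lem:moments}, identity \eqref{eq:shift} remains valid when $F$ is
multiplied by $e^{\ip Xx}$ with $X$ small. By analytic continuation it holds for
all $X\in\fa_0$. Choose a basis $\nu_1,\ldots,\nu_r$ of $\fa$ in $\mathcal S$,
with corresponding polynomials $R_1,\ldots,R_r$. Let $P$ be the polynomial which
equals $|R_1\cdots R_r|^2$ on $i\fa_0$. Then
\[
 \int e^{\ip Xx}P(x)\,dm(x)=O\bigl(e^{-\ip X{\nu_k}}\bigr)\qquad(1\leq k\leq r).
\]
The absolute value of the left side is even in $X$, so it decays exponentially.
Thus $Pm$ has a real analytic density on all of $i\fa_0$, and $P(x_0)\neq0$. In
particular, $m$ is absolutely continuous near $x_0$. As $x_0$ varies,
Proposition~\ref{prop:axis} shows that $m$ is absolutely continuous. Then
$Pm\neq0$, so its analytic density is nonzero almost everywhere.
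\end{proof}

\section{The full spectrum}\label{sec:full}
We pass from the Gaussian to an arbitrary vector of $\cH$.

\begin{proposition}\label{prop:full}
For every $v\in\cH$, the measure $m_v$ is supported on finitely many spaces
$u+i\fa_0$ with $u\in\fa_0$, and it is absolutely continuous on each of them.
\end{proposition}
\begin{proof}
Write $v=b\phi$, and put $D=D_{b,j(b)}$. Let $m'$ be the image of $m_v$ under
$x\mapsto-\bar x$. It suffices to prove the assertion for $m'$. Applying
\eqref{eq:trace}, \eqref{eq:spectral} and \eqref{eq:j-on-Z} to
$(p'v\mid j(p)v)$ gives
\begin{equation}\label{eq:main-identity}
 \int p(x)\,p'(-\bar x)\,dm'(x)=\int p'\,Dp\,dm\qquad(p,p'\in\cZ).
\end{equation}
Fix $x_0$ in the support of $m'$, and put $u=\re x_0$.

\emph{Step 1: Removing the long shifts.}
For $\nu\in\fa_0$, let $\mathcal X_\nu\subset(\fa/\Gamma)^2$ be the image of the
finite map $x\mapsto(x+\nu,x)$. It is Zariski closed. If
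$(x_0,-\bar x_0)\in\mathcal X_\nu$, then $\nu=\gamma u+\gamma'u$ for some
$\gamma,\gamma'\in\Gamma$. Therefore
\begin{equation}\label{eq:short}
 |\nu|<2|u|\qquad\text{or}\qquad\nu\in2\Gamma u.
\end{equation}
Choose $Q\in\cZ\otimes\cZ$ with $Q(x_0,-\bar x_0)\neq0$ which vanishes on
$\mathcal X_\nu$ for every shift violating \eqref{eq:short}. Put
\[
 \widetilde Q(x',x)=Q(x',x)\,\overline{Q(-\bar x,-\bar x')},
\]
which again lies in $\cZ\otimes\cZ$. Multiply $m'$ by
$\widetilde Q(x,-\bar x)=|Q(x,-\bar x)|^2$, and multiply each $r_\nu(x)$ by
$\widetilde Q(x+\nu,x)$. We obtain a positive $\Gamma$-invariant measure and a
difference operator which again satisfy \eqref{eq:main-identity}. The new
measure is equivalent to the old one near $x_0$, and it has the properties in
Lemma~\ref{lem:moments}. We keep the notation $m'$ and $D$. Every shift now
satisfies \eqref{eq:short}.

\emph{Step 2: The support.}
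Let $\delta$ be a common denominator of the $r_\nu$. For $p\in\cZ$ and
$0<\epsilon\leq1$, Lemma~\ref{lem:division} gives
\begin{equation}\label{eq:D-bound}
 |Dp(x)|\leq C\epsilon^{-N}(1+|x|)^N
 \max_\nu\sup_{|x'-x|\leq\epsilon}|p(x'+\nu)|.
\end{equation}
If $p$ is entire and $\Gamma$-invariant, then its Taylor polynomials lie in
$\cZ$. So $Dp$ is entire and satisfies \eqref{eq:D-bound}. By
Lemma~\ref{lem:moments} and dominated convergence, \eqref{eq:main-identity}
holds for $p=E_X$ and $p'=E_{X'}$ with $X,X'$ small. Both sides are holomorphic
in $(X,X')$ near $\fa_0\times\fa_0$. The identity therefore holds for all real
$X,X'$, and it may be differentiated in $X$.

Take $X'=-X$ and $\epsilon=(1+|X|)^{-1}$. Since $m$ is supported on $i\fa_0$,
\[
 \int|E_X|^2dm'\leq C(1+|X|)^N\exp\bigl(|X|\max_\nu|\nu|\bigr).
\]
Here $D\neq0$, since $m'\neq0$. By Lemma~\ref{lem:support},
\begin{equation}\label{eq:ball}
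 |\re x|\leq\tfrac12\max_\nu|\nu|\leq|u|
\end{equation}
on the support of $m'$. Taking $x=x_0$ and using \eqref{eq:short} and
\eqref{eq:equivariance}, we see that $2u$ is a shift. It is then also a shift
of the original operator. This proves the assertion about the support.

\emph{Step 3: The measure on $u+i\fa_0$.}
Let $\delta_u$ be a sufficiently high power of $\prod\ip\alpha x$, where
$\alpha$ runs over the unit normal vectors of the reflections in $\Gamma$ with
$\ip\alpha u\neq0$. By Lemma~\ref{lem:poles}, the function $\delta_ur_{2u}$ is
holomorphic and of polynomial growth on a tube $|\re x|<\epsilon_0$. Fix
$X\in\fa_0$. For $s>0$, put
\[
 F(x)=\delta_u(x-2u)e^{\ip Xx},\qquad
 p_s(x)=\sum_{\gamma\in\Gamma}F(\gamma x)e^{s\ip u{\gamma x}}.
\]
The function $p_s$ is a linear combination of derivatives of $E_{X+su}$ in $X$.
We apply \eqref{eq:main-identity} to $p=p_s$ and $p'=E_{-su}$, divide by
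$|\Gamma|e^{2s|u|^2}$, and let $s\to\infty$. Write $\Gamma_u$ for the stabilizer
of $u$.

The left side becomes
\[
 \int F(x)\sum_{\gamma\in\Gamma}
 e^{s(\ip ux+\ip{\gamma u}{\bar x}-2|u|^2)}\,dm'(x).
\]
By \eqref{eq:ball}, each exponent has nonpositive real part. The real part
vanishes only if $\re x=u=\gamma u$, and then the exponent itself is zero. The
limit is therefore $|\Gamma_u|\int_{\re x=u}F\,dm'$.

On the right side, \eqref{eq:equivariance} gives
\[
 Dp_s(x)=\sum_{\gamma\in\Gamma}\sum_\nu
 r_\nu(\gamma x)F(\gamma x+\nu)e^{s\ip u{\gamma x+\nu}}.
\]
The terms with $\nu=2u$ are holomorphic on the tube. Hence so is the sum of the
remaining terms. By \eqref{eq:short}, there is $\kappa<2|u|^2$ with
$\ip u\nu\leq\kappa$ for every shift $\nu\neq2u$. Lemma~\ref{lem:division},
with $\epsilon=1/s$, bounds the sum of the remaining terms by
$Cs^N(1+|x|)^Ne^{s\kappa}$ on $i\fa_0$ for large $s$. So the right side becomes
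\[
 \int r_{2u}(x)F(x+2u)\sum_{\gamma\in\Gamma}e^{s\ip{u-\gamma u}x}\,dm(x)+o(1).
\]
By Proposition~\ref{prop:Lebesgue} and the Riemann--Lebesgue lemma, only the
terms with $\gamma\in\Gamma_u$ contribute to the limit. We conclude that, for
every $X\in\fa_0$,
\[
 \int_{\re x=u}e^{\ip X{x-u}}\delta_u(x-2u)\,dm'(x)
 =e^{\ip Xu}\int e^{\ip Xx}\delta_u(x)r_{2u}(x)\,dm(x).
\]
By Lemma~\ref{lem:Riesz}, the restriction of $\delta_u(x-2u)\,m'$ to
$u+i\fa_0$ is absolutely continuous. The function $\delta_u(x-2u)$ has no zeros
there, since $\ip\alpha{x-2u}$ has real part $-\ip\alpha u\neq0$. Thus the
original measure is absolutely continuous near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The polynomial $x\mapsto q(\xi+x)$ is nonzero by Proposition~\ref{prop:HC}(i).
Its zero set meets each $u+i\fa_0$ in a Lebesgue null set. By
Proposition~\ref{prop:full}, every $v\in\cH$ has $v_\pi=0$ for almost every
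$\pi$ with $q(\lambda_\pi)=0$. Since $\cH$ is dense, these $\pi$ form a
$\sigma$-null set.
\end{proof}

\section{Covariants and multiplicities}\label{sec:mult}
\subsection{A generic cyclic vector}\label{sec:cyclic}
Let $\tau$ be a finite-dimensional algebraic $G$-module. The space
$\cA_\tau=(\cA\otimes\tau)^G$ is a right $\cZ$-module. It is also a left module
over
\[
 \mathcal R_\tau=(U(\fg)\otimes\End\tau)^G.
\]

\begin{lemma}\label{lem:cyclic}
There are $F_1,\ldots,F_d\in\cA_\tau$ and a nonzero $q\in Z$ such that
\[
 \cA_\tau\,q\subset\sum_{k=1}^d\mathcal R_\tau F_kZ.
\]
\end{lemma}
\begin{proof}
We begin with the module $\mathcal M_0=(\C[V]\otimes\tau)^G$ of covariants. It
carries an action of $\mathcal R_0=(\C[\fg^*]\otimes\End\tau)^G$ through $\mu$.
Choose $v$ as in Lemma~\ref{lem:classical} such that the space
$\mathcal M_0(v)\subset\tau^{G_v}$ of values has the largest possible
dimension. Let $y$ be the semisimple part of $\mu(v)$, and let $L'$ be its
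centralizer.

The values of $\mathcal R_0$ at $\mu(v)$ include $\End_{L'}\tau$. Indeed, the
elements of $\fg$ whose semisimple part lies in $Gy$ form a closed subvariety,
on which taking the semisimple part is a morphism to $G/L'$. Each element of
$\End_{L'}\tau$ thus defines an equivariant map from this subvariety to
$\End\tau$. It extends equivariantly to $\fg$ because $G$ is reductive.

The group $G_v$ contains a maximal unipotent subgroup $U'$ of $L'$. By highest
weight theory, $\tau^{U'}$ is a sum of pairwise nonisomorphic simple modules
over $\End_{L'}\tau$. Its submodule $\mathcal M_0(v)$ is therefore cyclic.
Choose $F_0\in\mathcal M_0$ whose value at $v$ is a generator, and choose
elements of $\mathcal R_0F_0$ whose values form a basis of $\mathcal M_0(v)$.
Every covariant is a unique combination of these elements with coefficients in
$\C(V)$, and uniqueness makes the coefficients invariant. By
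\eqref{eq:fractions}, the quotient
$\mathcal M_0/\mathcal R_0F_0\,\C[V]^G$ is torsion over $\C[V]^G$.

Now put $\mathcal M=(\cA_\hbar(V)\otimes\tau)^G$. It is a graded module over
the commutative domain $\cZ_\hbar=\cA_\hbar(V)^G$, and it is finitely generated
because $\mathcal M/\hbar\mathcal M=\mathcal M_0$ is. Let $\mathcal U$ be the
$\C[\hbar]$-algebra generated by $\iota(\fg)$. Put
$\mathcal R=(\mathcal U\otimes\End\tau)^G$, and lift $F_0$ to $F\in\mathcal M$.
By Nakayama's lemma at the prime ideal $(\hbar)$, the quotient
$\mathcal M/\mathcal RF\cZ_\hbar$ is killed by a nonzero element of
$\cZ_\hbar$. This element stays nonzero at some value $\hbar=c\neq0$. Rescaling
$V$ identifies the fiber at $c$ with $\cA$. We obtain $F\in\cA_\tau$ and
$0\neq q_1\in\cZ$ with $\cA_\tau q_1\subset\mathcal R_\tau F\cZ$.

The domain $\cZ$ is finite of rank $d$ over $Z$. Replacing $q_1$ by a multiple,
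we may assume $q_1\in Z$. There are also $p_1,\ldots,p_d\in\cZ$ and
$0\neq q_2\in Z$ with $\cZ q_2\subset\sum_kp_kZ$. Take $F_k=Fp_k$ and
$q=q_1q_2$.
\end{proof}

\subsection{Completion of the proof}
We no longer assume that $d$ is finite. The following argument is of the type
used in \cite{Kit}.

\begin{lemma}\label{lem:PI}
If $\cZ$ satisfies a polynomial identity, then $d<\infty$.
\end{lemma}
\begin{proof}
By Posner's theorem, a domain with a polynomial identity has finite rank over
its center (see \cite[Chapter~13]{MR}). So each $p\in\cZ$ satisfies a relation
$\sum_kc_kp^k=0$ with central coefficients, not all zero. Its terms of highest
degree show that the symbol of $p$ is algebraic over the Poisson center of
$\C[V]^G$. In characteristic zero, this forces the symbol to be Poisson
central. By \eqref{eq:fractions}, the field $\C(V)^G$ is Poisson commutative.

At a generic point $v$, the Hamiltonian vector fields of the invariants span
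$(\fg v)^\perp$. This space is therefore isotropic, that is,
$\ker d\mu_v=(\fg v)^\perp\subset\fg v$. Hence $\mu$ is generically an immersion
on the rational quotient of $V$, and $d<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\dim M_\pi\leq l$ almost everywhere, for some integer $l$.
By \eqref{eq:descend}, the algebra $\cZ$ acts on the image of $\cZ\phi$ in
$\pi^K\otimes M_\pi$, which has dimension at most $l$. Let $s$ be a value of the
standard polynomial of degree $2l$ on $\cZ$. The Amitsur--Levitzki theorem gives
$(s\phi)_\pi=0$ almost everywhere, so $s=0$. By Lemma~\ref{lem:PI}, we have
$d<\infty$. This proves the theorem when $d=\infty$.

Now let $d<\infty$. Fix an irreducible $\tau$, and take $F_k$ and $q$ from
Lemma~\ref{lem:cyclic}. We have $(\cH\otimes\tau)^K=\cA_\tau\phi$. For almost
every $\pi$, the image of this space is dense in
$(\pi\otimes\tau)^K\otimes M_\pi$. For $z\in Z$ and $F\in\cA_\tau$, equations
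\eqref{eq:j} and \eqref{eq:j-on-Z} give
\[
 (Fz)\phi=j(z)^*F\phi.
\]
So right multiplication by $z$ acts on the $\pi$-component by a scalar. For
$z=q$, this scalar is nonzero almost everywhere by Theorem~\ref{thm:generic}.
If $\tau^*$ is the lowest $K$-type of $\pi$, then $(\pi\otimes\tau)^K$ is a
line, and $\mathcal R_\tau$ acts by scalars as well. Lemma~\ref{lem:cyclic}
then shows that the components of $F_1\phi,\ldots,F_d\phi$ span
$(\pi\otimes\tau)^K\otimes M_\pi$. There are countably many $\tau$, so
$\dim M_\pi\leq d$ almost everywhere.

The spherical representations form a set of positive measure. Since
$\cH^K=\cZ\phi$, we have $\phi_\pi\neq0$ for almost every spherical $\pi$. Such
a $\pi$ is determined by $\lambda_\pi$. Hence the numbers
$\|\phi_{\pi,x}\|^2/\|\phi_\pi\|^2$ are the conditional weights of $m$ for the
map $\fa/\Gamma\to\ft^*/W$ sending $x$ to $\xi+x$. A generic fiber of this map
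is a $\Gamma'$-orbit modulo $\Gamma$, and has $d$ points. By
Proposition~\ref{prop:Lebesgue}, all $d$ weights are positive almost
everywhere. We obtain $d$ nonzero orthogonal vectors $\phi_{\pi,x}$ in
$\pi^K\otimes M_\pi$. Thus $\dim M_\pi=d$ for almost every spherical $\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Put $V=E\oplus E^*$. Then $\omega|_G=L^2(E)$, and $\cA=\cD(E)$ acts faithfully
on $\C[E]$. The algebra $\cZ$ is commutative if and only if $\C[E]$ is
multiplicity free (see \cite{HU}). By Proposition~\ref{prop:HC} and
Lemma~\ref{lem:PI}, this is equivalent to $d<\infty$. The first assertion now
follows from Theorem~\ref{thm:main}.

Suppose that $\C[E]$ is multiplicity free. Its highest weights are freely
generated by those of the $r$ irreducible highest weight polynomials. Thus
$\C[V]^G$ has Hilbert series $\prod_k(1-t^{2d_k})^{-1}$. Comparing the poles at
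$t=1$ in Proposition~\ref{prop:HC}(iii) gives $|\Gamma|=d_1\cdots d_r$.

The kernel of $\iota$ on $Z(\fg)$ consists of the elements vanishing on
$\xi+\fa$. By the faithful action on $\C[E]$, it also consists of the elements
vanishing on a certain translate of $\fa_E$. So $\fa$ and $\fa_E$ are conjugate
under $W$.

Finally, a $K$-invariant Hermitian form on $E$ defines a real form of $V$. On
this real form, $\mu$ takes values in a scalar multiple of the Lie algebra of
$K$. A real form is Zariski dense, so $\mu(v)$ is semisimple for generic $v$.
Lemma~\ref{lem:classical} gives $e=0$, and hence $S=0$. Therefore
$\Gamma'=N_W(\fa)/Z_W(\fa)$, and $d=[\Gamma':\Gamma]$ is the stated number.
\end{proof}

\begin{remark}
The corresponding problem for general noncompact real subgroups of a real
symplectic group is not settled here. The analogue of
Theorem~\ref{thm:generic} fails for real groups, because discrete spectrum can
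occur when $\fa\neq0$. The argument of Section~\ref{sec:mult} then no longer
applies.
\end{remark}

\end{document}
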